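\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cj}{Conjecture}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\newcommand\rr{\mathbf r}
\newcommand\FF{\mathbb F}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\LL{\mathbb L}
\newcommand\Gm{\mathbb G_{\mathrm m}}
\newcommand\Ql{\overline{\mathbb Q}_\ell}
\newcommand\OO{\mathcal O}
\newcommand\RR{\mathcal R}
\newcommand\KK{\mathcal K}
\newcommand\gl{\mathfrak{gl}}
\newcommand\Hc{\mathrm H_{\mathrm c}}
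\newcommand\pH{{}^{\mathfrak p}\mathcal H}
\newcommand\sC{\mathsf C}
\newcommand\sS{\mathsf S}
\newcommand\sH{\mathsf H}

\title{Polynomiality, positivity and universality\\ for Kac polynomials in higher depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vernet proved that the number of locally free, absolutely indecomposable representations of a quiver over $\FF_q[t]/(t^\alpha)$ is a polynomial in $q$ with non-negative coefficients when all ranks equal $1$, and conjectured the same for all ranks. We disprove the conjecture and find its exact range of polynomiality: the counts are polynomial for all quivers and all ranks at most $r$ if, and only if, $(r-1)(\alpha-1)\leq2$. In every depth $\alpha\geq2$, counts of bounded rank generate the counting functions of all schemes of finite type over $\ZZ$.

We also extend positivity to all quivers and all ranks at most $3$ in depth $2$, by a purity argument. Together, these results decide the conjecture for every pair $(r,\alpha)$ except $(2,3)$, where we prove polynomiality only.
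\end{abstract}

\section{Introduction}

Kac showed that the absolutely indecomposable representations of a quiver over $\FF_q$, of given dimension vector, are counted by a polynomial in $q$ \cite{Kac83}. Its coefficients are non-negative by a theorem of Hausel, Letellier and Rodriguez-Villegas \cite{HLRV13}, of which Davison gave a second proof based on purity \cite{Dav18}.

This paper concerns the same count over the ring $\OO_\alpha=\FF_q[t]/(t^\alpha)$. Let $Q$ be a quiver, possibly with loops and multiple arrows. We write $A_{Q,\rr,\alpha}(q)$ for the number of isomorphism classes of absolutely indecomposable representations of $Q$ by free $\OO_\alpha$-modules of ranks $\rr=(r_i)_{i\in Q_0}$. We call $\alpha$ the depth, and write $\rr\leq r$ if all $r_i\leq r$.

For $\rr\leq1$, Hausel, Letellier, Rodriguez-Villegas \cite{HLRV24} and Wyss \cite{Wys17} proved that $A_{Q,\rr,\alpha}$ is a polynomial. The main theorem of Vernet \cite{Ver23} is that its coefficients are non-negative. In higher rank, \cite{Ver23} gives closed formulas for quivers with one vertex, in ranks $2$ and $3$, and states the following.

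\begin{cj}[Vernet]
For all $Q$, $\rr$ and $\alpha$, we have $A_{Q,\rr,\alpha}\in\ZZ_{\geq0}[q]$.
\end{cj}

We determine for which bounds $\rr\leq r$ and which depths this holds, up to one remaining case.

\paragraph*{The range of polynomiality}

\begin{thm}\label{T:range}
Let $r,\alpha\geq1$.
\begin{enumerate}
\item If $(r-1)(\alpha-1)\leq2$, then $A_{Q,\rr,\alpha}$ is a polynomial in $q$ for all $Q$ and all $\rr\leq r$.
\item If $(r-1)(\alpha-1)\geq3$, then for any two distinct primes $p,p'$ there are $Q$ and $\rr\leq r$ such that no polynomial agrees with $A_{Q,\rr,\alpha}$ on all powers of $p$ and all powers of $p'$.
\end{enumerate}
\end{thm}

In particular, in depth $\alpha\geq4$, Vernet's theorem already fails for $\rr\leq2$.

\paragraph*{Positivity beyond the toric case}

\begin{thm}\label{T:pos}
For every quiver $Q$ and every $\rr\leq3$, we have $A_{Q,\rr,2}\in\ZZ_{\geq0}[q]$.
\end{thm}

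Thus the conjecture holds for all $\rr\leq r$ when $r=1$, when $\alpha=1$, and when $(r,\alpha)$ is $(2,2)$ or $(3,2)$. It fails for every other pair, with the possible exception of $(r,\alpha)=(2,3)$. In that case we prove polynomiality but \emph{not} positivity.

As in \cite{Dav18}, positivity comes from the purity of a stack of representations equipped with an endomorphism, stratified by Jordan types as in Hua's formula \cite{Hua00}. Davison passes from purity to positivity by the integrality theorem of \cite{DM20}, of which no analogue in higher depth is known, as noted in \cite{Ver23}. We use instead a purity criterion (Lemma \ref{L:crit}). It combines equivariant localization and an Euler class argument, in the manner of Atiyah and Bott \cite{AB83,AB84}, with factorization over the eigenvalues, an idea which also underlies the integrality results of \cite{KS11}.

\paragraph*{Universality}

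Restricting the characteristic does not repair the conjecture. Let $\Lambda=\QQ[q^{\pm1},(q^n-1)^{-1}:n\geq1]$. Let $\RR(r,\alpha)$ be the $\Lambda$-algebra of functions on prime powers generated by the functions $q\mapsto A_{Q,\rr,\alpha}(q^m)$, for all $Q$, all $\rr\leq r$ and all $m\geq1$.

\begin{thm}\label{T:univ}
For every scheme $Y$ of finite type over $\ZZ$, the function $q\mapsto\#Y(\FF_q)$ belongs to $\RR(3,\alpha)$ for each $\alpha\geq3$, and to $\RR(9,2)$.
\end{thm}

\begin{cor}\label{C:fixed}
Let $p$ be a prime and $\alpha\geq2$. There are $Q$ and $\rr$, with $\rr\leq3$ if $\alpha\geq3$ and $\rr\leq9$ if $\alpha=2$, such that for no $m\geq1$ does $A_{Q,\rr,\alpha}$ agree with a polynomial on the powers of $p^m$.
\end{cor}

The bound $3$ is optimal, by the following result.

\begin{thm}\label{T:two}
Let $\rr\leq2$, and let $Q$ and $\alpha$ be arbitrary. For each odd prime $p$, the function $A_{Q,\rr,\alpha}$ agrees with a polynomial on the powers of $p$. This polynomial is the same for all large $p$.
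\end{thm}

Theorem \ref{T:univ} is modelled on Mn\"ev's universality theorem \cite{Mne88} and its use by Belkale and Brosnan \cite{BB03}. For related results on orbits of unipotent groups, see \cite{HP11,Ros22}. Our treatment of depth $2$ uses the description of matrices by extension classes due to Prasad, Singla and Spallone \cite{PSS15}.

By \cite[Thm.~1.2]{HLRV24} and the plethystic formula of \cite{Moz19}, $A_{Q,\rr,2}$ also counts the absolutely indecomposable modules of dimension $\rr$ over the preprojective algebra of $Q$. Our results in depth $2$ therefore apply to these counts as well.

\paragraph*{Plan of the paper}

Section \ref{S:prelim} relates $A_{Q,\rr,\alpha}$ to dimensions of spaces of intertwiners and recalls facts on weights. Section \ref{S:neg} proves Theorem \ref{T:univ}, Corollary \ref{C:fixed} and part 2 of Theorem \ref{T:range}. Section \ref{S:pos} proves part 1 of Theorem \ref{T:range} and Theorem \ref{T:pos}. Section \ref{S:beyond} contains the proof of Theorem \ref{T:two} and the remaining questions.

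\section{Preliminaries}\label{S:prelim}

\subsection{Counts and intertwiners}

A matrix $\xi\in\gl_r(\OO_\alpha)$ defines an $\OO_\alpha[X]$-module which is free of rank $r$ over $\OO_\alpha$. For $\xi,\xi'$ of ranks $r,r'$, put
\[
h(\xi,\xi')=h_\alpha(\xi,\xi')=\dim_{\FF_q}\{x\in\mathrm{Mat}_{r'\times r}(\OO_\alpha)\mid x\xi=\xi'x\}.
\]
The trace pairing shows that $h$ is symmetric. It is unchanged by a simultaneous substitution $\xi\mapsto\nu\xi+\lambda$, with $\nu\in\OO_\alpha^\times$ and $\lambda\in\OO_\alpha$, and it satisfies
\begin{equation}\label{E:shift}
h_\alpha(t^j\eta,t^j\zeta)=jrr'+h_{\alpha-j}(\eta,\zeta).
\end{equation}
If the matrices are lifted to $\FF_q[[t]]$, then $h=\sum\min(\alpha,d)$, summed over the exponents $d\in\ZZ_{\geq0}\cup\{\infty\}$ of the elementary divisors of $x\mapsto\xi'x-x\xi$.

We call $\xi$ \emph{cyclic} if its reduction modulo $t$ is cyclic. Its module is then $\OO_\alpha[X]/(f)$, where $f$ is the characteristic polynomial, and we often write $f$ for $\xi$. In this case
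\begin{equation}\label{E:cyc}
h(f,\xi')=\dim\ker f(\xi')=\dim\operatorname{coker}f(\xi').
\end{equation}
Moreover, $\xi$ is cyclic if, and only if, $h(\xi,\xi)=r\alpha$. Indeed, for $\xi'=\xi$ at least $r$ exponents are infinite, and the number of non-zero exponents is the dimension of the centralizer of $\xi\bmod t$. If $f\equiv X^r\bmod t$, the conjugacy class of $\xi$ has $\#\GL_r(\OO_\alpha)/(q^{r\alpha-1}(q-1))$ elements, which is a unit of $\Lambda$.

Let $G_\rr=\prod_i\GL_{r_i}(\OO_\alpha)$, and set
\[
\vol^{\bullet}_{Q,\rr,\alpha}=\frac1{\#G_\rr}\sum_{(\xi_i)}\ \prod_{(i\to j)\in Q_1}q^{h(\xi_i,\xi_j)},
\]
where the $\xi_i\in\gl_{r_i}(\OO_\alpha)$ are nilpotent, invertible or arbitrary, according as $\bullet=\mathrm{nil},\mathrm{inv},\mathrm{all}$. This is the groupoid count of representations equipped with an endomorphism of the given kind. Mozgovoy's formula \cite[Thm.~1.2]{Moz19} applies to locally free representations by \cite[\S2]{Ver23}. It gives
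\begin{equation}\label{E:exp}
\sum_\rr\vol^\bullet_{Q,\rr,\alpha}z^\rr=\Exp\Big(\frac{\epsilon_\bullet}{q-1}\sum_{\rr\neq0}A_{Q,\rr,\alpha}z^\rr\Big),
\qquad \epsilon_{\mathrm{nil}}=1,\quad\epsilon_{\mathrm{inv}}=q-1,\quad\epsilon_{\mathrm{all}}=q.
\end{equation}
Here $\Exp F=\exp\sum_{m\geq1}F(q^m,z^m)/m$. Each of the three families $\vol^\bullet$ can therefore replace the family $A$ in the definition of $\RR(r,\alpha)$.

\begin{lem}\label{L:extract}
Let $I$ be a finite set and $\rr\in\ZZ_{\geq0}^I$, with $\rr\leq r$. Let $\varphi$ be any $\Lambda$-valued function of the integers $h(\xi_i,\xi_j)$, $i,j\in I$. Then the sum of $\varphi$ over all nilpotent tuples $(\xi_i)$ of rank $\rr$ belongs to $\RR(r,\alpha)$.
\end{lem}

\begin{proof}
The integers $h(\xi_i,\xi_j)$ are bounded, and $q^d-q^{d'}$ is a unit of $\Lambda$ for $d\neq d'$. By Lagrange interpolation, $\varphi$ is a polynomial over $\Lambda$ in the $q^{h(\xi_i,\xi_j)}$. The sum of a monomial is $\#G_\rr\cdot\vol^{\mathrm{nil}}_{Q,\rr,\alpha}$ for a suitable quiver $Q$ with vertex set $I$.
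\end{proof}

So we may count nilpotent tuples subject to any conditions on the values of $h$. For example, we may require some of the $\xi_i$ to be cyclic.

\subsection{Modules in depth two}\label{S:two}

Let $\xi=\xi_0+t\xi_1$, with $\xi_0$ nilpotent of Jordan type $\mu$. Put $V_\mu=\bigoplus_j\FF_q[X]/(X^{\mu_j})$ and $D_\mu=\mathrm{diag}(X^{\mu_j})$. Following \cite{PSS15}, the module of $\xi$ is determined by the class of $\xi_1$ in
$\operatorname{coker}(\mathrm{ad}\,\xi_0)=\Ext^1_{\FF_q[X]}(V_\mu,V_\mu)$.
We write this class as a matrix $P$ with entries $P_{jk}\in\FF_q[X]/(X^{\min(\mu_j,\mu_k)})$, so that the module is the cokernel of $D_\mu+tP$. For fixed $\mu$, the number of matrices $\xi$ with a given class $P$ is a unit of $\Lambda$, independent of $P$.

Let $(\tilde\mu,\tilde P)$ be a second module. A morphism $V_\mu\to V_{\tilde\mu}$ is given by a matrix $\Phi$ with $\Phi D_\mu=D_{\tilde\mu}\Psi$ for some $\Psi$. It lifts to depth $2$ if, and only if,
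\begin{equation}\label{E:lift}
(\Phi P)_{jk}\equiv(\tilde P\Psi)_{jk}\pmod{X^{\min(\tilde\mu_j,\mu_k)}}\quad\text{for all }j,k.
\end{equation}
The lifts then form a torsor under $\Hom(V_\mu,V_{\tilde\mu})$. Hence $h=\dim\Hom(V_\mu,V_{\tilde\mu})+\kappa$, where $\kappa$ is the dimension of the space of solutions of \eqref{E:lift}. For instance, if $\mu=\tilde\mu=(n)$, then $h=n+\min(n,\ord_X(P-\tilde P))$.

\subsection{Equivariant cohomology and weights}\label{S:weights}

Let $G$ be a connected linear algebraic group over $\FF_p$ with a split maximal torus $T$. Let $Z$ be a $G$-variety and $\rho:Z\to B$ an invariant morphism. We write $\KK(Z,G)$ for the direct image with compact supports of $\Ql$ along $[Z/G]\to B$. This complex is bounded above, has weights $\leq0$, and carries an action of $\mathrm H^\bullet(\mathrm BG)$. In any finite range of degrees it is computed by a finite-dimensional approximation of the Borel construction, so the results of \cite{BBD82} apply. Its trace at $\beta\in B(\FF_q)$ is $\#\rho^{-1}(\beta)(\FF_q)/\#G(\FF_q)$ \cite{Beh03}.

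A complex is \emph{pure} if its $i$-th perverse cohomology sheaf $\pH^i$ is pure of weight $i$ for all $i$. The stack $[Z/G]$ is \emph{pure} if $\Hc^i([Z/G])$ is pure of weight $i$ for all $i$. Put $\LL=\Ql(-1)[-2]$. We use the following standard facts.
\begin{itemize}
\item[(P1)] Replacing $Z$ by an equivariant affine bundle over it tensors $\KK$ by a power of $\LL$. External products of pure complexes are pure. A stack with a finite stratification by pure substacks is pure.
\item[(P2)] By Leray--Hirsch, $\KK(Z,T)$ is a finite direct sum of complexes $\KK(Z,G)\otimes\LL^{j}$, compatibly with $\mathrm H^\bullet(\mathrm BG)$. So purity may be checked with either group.
\item[(P3)] If $\Gm\times G'\to G$ is an \'etale isogeny and $\Gm$ acts trivially on $Z$, then $\KK(Z,G)\simeq\KK(Z,G')\otimes\Hc^\bullet(\mathrm B\Gm)$. Here $\Hc^\bullet(\mathrm B\Gm)=\bigoplus_{n\geq1}\LL^{-n}$, and the generator of $\mathrm H^2(\mathrm B\Gm)$ acts surjectively on it.
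\item[(P4)] Over $\overline{\FF}_p$, a bounded pure complex is the direct sum of its shifted perverse cohomology sheaves, and these are semisimple \cite[5.3.8, 5.4.5]{BBD82}.
\end{itemize}

\section{Failure of polynomiality}\label{S:neg}

All matrices attached to vertices in this section are nilpotent, as in Lemma \ref{L:extract}.

\subsection{Points and lines}

Call $(u,v)\in\FF_q^2$ a point and $(m,c)\in\FF_q^2$ a line, and say that they are incident if $v=mu+c$. Given a finite bipartite graph $\Gamma$, let $I_\Gamma(q)$ be the number of ways to assign points to one class of vertices and lines to the other, so that every edge is an incidence.

\begin{prop}\label{P:incidence}
For $\alpha\geq3$, we have $I_\Gamma\in\RR(3,\alpha)$.
\end{prop}

\begin{proof}
Take two vertices $\lambda_1,\lambda_2$ of rank $1$ with $h(\lambda_1,\lambda_2)=1$. There are $q^{2\alpha-3}(q-1)$ such pairs. After a substitution $\xi\mapsto\nu\xi+\lambda$, we may assume that $\lambda_1=0$ and $\lambda_2=t$.

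For each line of $\Gamma$, take a cyclic vertex $g$ of rank $2$ with $h(g,\lambda_1),h(g,\lambda_2)\geq\alpha-1$. By \eqref{E:cyc}, this means that $g(0),g(t)\in t^{\alpha-1}\OO_\alpha$. Equivalently,
\[
g=X(X-t)+t^{\alpha-2}\big((m+m't)X+nt\big),\qquad m,m',n\in\FF_q.
\]
For each point, take a cyclic vertex $f$ of rank $3$ with $h(f,\lambda_1)=h(f,\lambda_2)=\alpha$. Since $f\equiv X^3\bmod t$, this means that
\[
f=X(X-t)(X+ut+u't^2)+vt^{\alpha-1}X,\qquad u,v\in\FF_q,\quad u'\in\OO_{\alpha-2}.
\]
Let $\epsilon=1$ if $\alpha=3$, and $\epsilon=0$ otherwise. Modulo $g$, we have $t^{\alpha-2}X^2\equiv(1-\epsilon m)t^{\alpha-1}X$, and so
\begin{align*}
f&\equiv vt^{\alpha-1}X-t^{\alpha-2}\big((m+m't)X+nt\big)(X+ut)\\
&\equiv(v-mu-c)\,t^{\alpha-1}X,\qquad\text{where }c=n+m-\epsilon m^2.
\end{align*}
Thus $h(f,g)=2\alpha$ if, and only if, $(u,v)$ is incident to $(m,c)$. We impose this condition for each edge of $\Gamma$.

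Each line comes from $q$ polynomials $g$, and each point from $q^{\alpha-2}$ polynomials $f$. So the number of tuples satisfying all our conditions is $I_\Gamma$ times a unit of $\Lambda$. We conclude by Lemma \ref{L:extract}.
\end{proof}

The next lemma is a counting version of von Staudt's classical constructions.

\begin{lem}\label{L:staudt}
For every scheme $Y$ of finite type over $\ZZ$, the function $\#Y(\FF_q)$ is a $\Lambda$-linear combination of functions $I_\Gamma$.
\end{lem}

\begin{proof}
Two lines have $n\in\{0,1,q\}$ common points. Adding $k$ new points incident to both weights a configuration by $n^k$. By interpolation, we may therefore prescribe $n$ without leaving the $\Lambda$-span of the $I_\Gamma$. In particular, we may require two lines to have the same slope, which means $n\neq1$. Dually, we may prescribe the number of lines through two points, and hence require two points to have the same abscissa.

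Take points $O,E,F$ such that one line passes through $O,E$ and none passes through $O,F$. The group of maps $(u,v)\mapsto(a_1u+a_2,a_3v+a_4u+a_5)$, with $a_1a_3\neq0$, preserves all our conditions. It has order $q^3(q-1)^2$ and acts simply transitively on such triples. So we may assume that $O=(0,0)$, $E=(1,0)$ and $F=(0,1)$.

Represent a scalar $z$ by the point $(0,z)$, which has the abscissa of $O$. The points $O$ and $F$ represent $0$ and $1$. Given scalars $z_1,z_2,z_3$, construct successively:
\begin{itemize}
\item the parallel to $OE$ through $(0,z_1)$, its point $(1,z_1)$ with the abscissa of $E$, and the line joining that point to $O$;
\item the parallel $L$ to this last line through $(0,z_3)$;
\item the parallel to $EF$ through $(0,z_2)$, and its intersection $(z_2,0)$ with $OE$;
\item the point $(z_2,z_1z_2+z_3)$ of $L$ with the abscissa of $(z_2,0)$.
\end{itemize}
Each step has exactly one solution. Requiring the last point to lie on the parallel to $OE$ through $(0,z_4)$ imposes the equation $z_4=z_1z_2+z_3$.

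After adding auxiliary variables, every affine scheme of finite type over $\ZZ$ is defined by equations of this form, with constants $0$ and $1$. A general $Y$ is a finite disjoint union of locally closed affine subschemes.
\end{proof}

\subsection{Reduction to depth two}

\begin{prop}\label{P:reduce}
We have $\RR(3,3)\subseteq\RR(9,2)$.
\end{prop}

\begin{proof}
Fix $Q$ and $\rr\leq3$, with all $r_i\geq1$. In depth $2$, take vertices $\xi_i$ of rank $3r_i$, a vertex $\lambda$ of rank $1$, and cyclic vertices $g=X^6+t\bar g$ and $g'=X^6+t\bar g'$. Impose
\[
h(g,g')=9,\qquad h(g,\xi_i)=h(g',\xi_i)=6r_i,\qquad h(\lambda,\xi_i)=r_i.
\]
The first condition says that $\ord_X(\bar g-\bar g')=3$. The second says that $g(\xi_i)=g'(\xi_i)=0$. Together they give $\xi_i^3\equiv0\bmod t$. By the third, $\xi_i\bmod t$ has at most $r_i$ Jordan blocks. So its type is $(3^{r_i})$, and its class is a matrix $P_i\in\gl_{r_i}(\FF_q[X]/(X^3))$.

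For $\xi_i$ of this type we have $\xi_i^6=0$, so the second condition means that $X^3$ divides $\bar g$ and $\bar g'$. This leaves $q^5(q-1)$ pairs $(g,g')$. By \eqref{E:lift},
\[
h(\lambda,\xi_i)=r_i+\dim\ker P_i(0),\qquad h(\xi_i,\xi_j)=3r_ir_j+h_3(P_i,P_j),
\]
where $X$ plays the role of $t$ in $h_3$. Thus the third condition means that $P_i$ is invertible.

The sum of $\prod_{i\to j}q^{h(\xi_i,\xi_j)}$ over the tuples satisfying our conditions is therefore $\vol^{\mathrm{inv}}_{Q,\rr,3}$ times a unit of $\Lambda$. It lies in $\RR(9,2)$ by Lemma \ref{L:extract}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:univ}]
Combine Proposition \ref{P:incidence}, Lemma \ref{L:staudt} and Proposition \ref{P:reduce}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:fixed}]
Suppose the statement is false. Then each element of the relevant algebra $\RR$ agrees with a rational function on the powers of some $p^m$. Let $Y$ be an elliptic curve over $\FF_p$, and put $a(q)=q+1-\#Y(\FF_q)$ for $q$ a power of $p$. By Theorem \ref{T:univ}, $a$ is rational on the powers of some $p^m$. As $|a(q)|\leq2\sqrt q$, it is bounded there. This contradicts the identity $a(q^2)=a(q)^2-2q$.
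\end{proof}

\subsection{Dependence on the characteristic}

Let $p$ be a prime. Consider the following system in $p+2$ pairwise distinct unknowns:
\begin{equation}\label{E:system}
\gamma_{k+1}+\delta=\gamma_k+\delta'\qquad(k\in\ZZ/p).
\end{equation}
Summing the equations gives $p(\delta-\delta')=0$, so there is no solution in characteristic different from $p$. Over $\FF_{p^3}$ there is a solution with all unknowns non-zero: choose $\gamma_0$ and $\delta$ in distinct non-zero cosets of $\FF_p$, and put $\gamma_k=\gamma_0+k$ and $\delta'=\delta+1$.

\begin{prop}\label{P:char}
The algebras $\RR(2,\alpha)$, for $\alpha\geq4$, and $\RR(4,2)$ each contain a function which is non-zero at $q=p^3$ and vanishes in every characteristic different from $p$.
\end{prop}

\begin{proof}
By Lemma \ref{L:extract}, it suffices to give conditions on $h$ which produce a solution of \eqref{E:system}, and which can be met whenever \eqref{E:system} has a solution in non-zero elements. We write a typical equation of the system as $\beta_1+\beta_2=\beta_3+\beta_4$.

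\medskip
\emph{Rank $2$ and depth $\alpha\geq4$.} For $\xi$ of rank $2$, let $j(\xi)\leq\alpha$ be maximal such that $\xi$ is scalar modulo $t^{j(\xi)}$. If $j=j(\xi)<\alpha$, then $\xi=a+t^j\eta$ with $a$ scalar and $\eta$ cyclic. By \eqref{E:shift}, $h(\xi,\xi)=2\alpha+2j$, so we may prescribe $j(\xi)$.

Let $\xi'$ have rank $r'\leq2$ and be congruent to a scalar $a'$ modulo $t^j$. If $\ord(a-a')<j$, then $h(\xi,\xi')=2r'\ord(a-a')$. Otherwise \eqref{E:shift} and \eqref{E:cyc} apply. Writing $\chi_\eta$ for the characteristic polynomial, we obtain
\begin{equation}\label{E:max}
h(\xi,\xi')=r'(\alpha+j)\iff\xi'=a+t^j\zeta\ \text{ with }\ \chi_\eta(\zeta)\equiv0\bmod t^{\alpha-j}.
\end{equation}

For each unknown, take a vertex of rank $1$, and require $h=\alpha-2$ between any two of them. Their values are $\lambda\equiv\lambda_*+\beta t^{\alpha-2}\bmod t^{\alpha-1}$, with a common $\lambda_*$ and distinct $\beta\in\FF_q$. For each equation, add vertices $\xi,\xi',\theta$ of rank $2$ and impose
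\begin{gather*}
j(\xi)=j(\xi')=\alpha-3,\qquad j(\theta)=\alpha-4,\qquad h(\theta,\xi)=h(\theta,\xi')=4\alpha-8,\\
h(\xi,\lambda_1)=h(\xi,\lambda_2)=h(\xi',\lambda_3)=h(\xi',\lambda_4)=2\alpha-3.
\end{gather*}

Write $\xi=a+t^{\alpha-3}\eta$. By \eqref{E:max}, $\chi_\eta$ has two roots $\zeta_1,\zeta_2$ modulo $t^3$, coming from $\lambda_1,\lambda_2$, with $\ord(\zeta_1-\zeta_2)=1$. Subtracting the two equations gives $\Tr\eta\equiv\zeta_1+\zeta_2\bmod t^2$. Hence $\Tr\xi\equiv\lambda_1+\lambda_2\bmod t^{\alpha-1}$.

Next write $\theta=a_1+t^{\alpha-4}\eta_1$. By \eqref{E:max}, $\xi=a_1+t^{\alpha-4}\zeta$ with $\chi_{\eta_1}(\zeta)\equiv0\bmod t^4$. By Cayley--Hamilton, $(\Tr\zeta-\Tr\eta_1)\zeta$ is scalar modulo $t^4$. As $\zeta$ is not scalar modulo $t^2$, we get $\Tr\zeta\equiv\Tr\eta_1\bmod t^3$. Hence $\Tr\theta\equiv\Tr\xi\bmod t^{\alpha-1}$. The same arguments apply to $\xi'$, and therefore $\beta_1+\beta_2=\beta_3+\beta_4$.

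Conversely, given a solution, the conditions are met by
\[
\lambda_i=\beta_it^{\alpha-2},\qquad
\xi=t^{\alpha-3}\begin{pmatrix}\beta_1t&1\\0&\beta_2t\end{pmatrix},\qquad
\theta=t^{\alpha-4}\begin{pmatrix}0&1\\0&(\beta_1+\beta_2)t^2\end{pmatrix},
\]
with $\xi'$ defined in the same way from $\beta_3,\beta_4$.

\medskip
\emph{Rank $4$ and depth $2$.} For each unknown, take a cyclic vertex $g=X^2+t(\beta+\beta'X)$. We make the $\beta$ distinct by requiring $h=2$ between any two of these vertices. We make them non-zero by requiring $h=1$ with one further vertex of rank $1$. For each equation, add vertices $f,f',\xi,\xi'$ of rank $4$, with $f,f'$ cyclic. Impose
\[
h(f,f')=6,\qquad h(f,\xi)=8,\qquad h(f',\xi)<8,\qquad h(g_1,\xi)=h(g_2,\xi)=5,
\]
and the same conditions on $\xi'$, with $g_3,g_4$ in place of $g_1,g_2$.

The first condition says that $f-f'$ is $tX^2$ times a unit. The next two say that $f(\xi)=0\neq f'(\xi)$, so $\xi^2\not\equiv0\bmod t$. Also $\xi$ is not cyclic, since otherwise $h(g_1,\xi)\leq4$. So $\xi$ has Jordan type $(3,1)$, and its module is the cokernel of
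\[
N=\begin{pmatrix}X^3+t(e_0+e_1X+e_2X^2)&tb\\tc&X+ta\end{pmatrix}.
\]
The ring $\OO_2[X]/(g)$ is $\FF_q[X]/(X^4)$, with $t=-X^2/(\beta+\beta'X)$. Make this substitution in $N$, over $\FF_q[[X]]$. The smallest order of an entry is then $1$. The determinant has order $3$ if $e_0\neq0$, and otherwise
\[
\det N=\Big(1-\frac{e_1}\beta-\frac{bc}{\beta^2}\Big)X^4+O(X^5).
\]
By \eqref{E:cyc}, $h(g,\xi)=1+\min(4,\ord_X\det N-1)$. This equals $5$ exactly when $e_0=0$ and $\beta^2-e_1\beta-bc=0$. Since $\beta_1\neq\beta_2$, we get $e_1=\beta_1+\beta_2$.

Write $f=X^4+t\sum_{i\leq3}f_iX^i$. The columns of $N$ are the relations between two generators $v_1,v_2$. They give
\[
f(\xi)v_1=t\big(f_0+f_1X+(f_2-e_1)X^2\big)v_1,\qquad f(\xi)v_2=tf_0v_2.
\]
Thus $f_2=\beta_1+\beta_2$, and likewise $f_2=\beta_3+\beta_4$.

Conversely, given a solution in non-zero elements, take $e_1=\beta_1+\beta_2$, $b=1$, $c=-\beta_1\beta_2$ and $e_0=e_2=a=0$. Define $\xi'$ similarly, and take $f=X^4+e_1tX^2$ and $f'=f+tX^2$.
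\end{proof}

\begin{proof}[Proof of Theorem \ref{T:range}, part 2]
The inequality means that $r\geq2$ and $\alpha\geq4$, or $r\geq3$ and $\alpha=3$, or $r\geq4$ and $\alpha=2$. In each case, $\RR(r,\alpha)$ contains a function which vanishes on the powers of $p'$ but not at $p^3$. This follows from Proposition \ref{P:char}, or from Theorem \ref{T:univ} with $Y=\operatorname{Spec}\FF_p$. If the statement were false, this function would agree with one rational function on the powers of $p$ and of $p'$, which is impossible.
\end{proof}

\section{Polynomiality and positivity in small rank}\label{S:pos}

\subsection{Polynomiality}

In depth $2$ and rank at most $3$, the non-zero nilpotent modules have the following types, in the notation of Section \ref{S:two}:
\[
\begin{array}{llcll}
\sS_m:&\mu=(1^m),\ P=a\in\gl_m(\FF_q);&\quad&\sC_2:&\mu=(2),\ P=e+e'X;\\[4pt]
\sC_3:&\mu=(3),\ P=g+g'X+g''X^2;&&\sH:&\mu=(2,1),\ P=\begin{pmatrix}e+e'X&b\\c&a\end{pmatrix}.
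\end{array}
\]
Tildes denote the parameters of a second module. Between two modules of type $\sH$, we have $\Phi=\left(\begin{smallmatrix}v+v'X&yX\\z&w\end{smallmatrix}\right)$ and $\Psi=\left(\begin{smallmatrix}v+v'X&y\\zX&w\end{smallmatrix}\right)$. So \eqref{E:lift} reads
\begin{equation}\label{E:H}
\begin{gathered}
v(e-\tilde e)=0,\qquad v'(e-\tilde e)+v(e'-\tilde e')+yc-\tilde bz=0,\\
vb=\tilde ey+\tilde bw,\qquad ze+wc=\tilde cv,\qquad zb+wa=\tilde cy+\tilde aw.
\end{gathered}
\end{equation}
For $\sC_2$ and $\sS_m$, one deletes the variables and equations belonging to the absent block.

Between two modules of type $\sC_3$, the equation is $(P-\tilde P)\Phi=0$. Between $\sC_3$ and another type, in either direction, the equations are
\begin{equation}\label{E:C3}
\big(g+(g'-\tilde e)X\big)\phi_1\equiv0\bmod X^2,\qquad g\phi_2=0.
\end{equation}
Here $\phi_1$ and $\phi_2$ are the components of $\Phi$ along the blocks of size $2$ and $1$.

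Consider a module of type $\sH$ with $e\neq0$. By \eqref{E:H}, the two elementary automorphisms of $V_{(2,1)}$, with $y=b/e$ and with $z=-c/e$, kill $b$ and $c$. This gives an isomorphism
\begin{equation}\label{E:split}
\{\sH,\ e\neq0\}\simeq\mathbb A^2_{b,c}\times\{\sC_2,\ e\neq0\}\times\sS_1,
\end{equation}
equivariant for the diagonal torus, under which the module is the direct sum of its last two components. The module also splits if $e=b=c=0$. There remain two subtypes: $\sH_b$, where $e=0$ and $b\neq0$, and $\sH_c$, where $e=b=0$ and $c\neq0$. For both we put $\pi=bc$ and $\tau=e'+a$.

Let $[E]$ be $1$ if $E$ holds and $0$ otherwise, and put $[E_1;E_2;\ldots]=[E_1](1+[E_2;\ldots])$. Solving the equations above gives the following values of $\kappa$, where $\sH_*$ stands for $\sH_b$ or $\sH_c$:
\begin{equation}\label{E:table}
\begin{array}{ll@{\qquad}ll}
\sC_3,\sC_3:&[g=\tilde g;g'=\tilde g';g''=\tilde g'']&\sC_2,\sC_2:&[e=\tilde e;e'=\tilde e']\\
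\sC_3,\sC_2:&[g=0;g'=\tilde e]&\sC_2,\sS_m:&m[e=0]\\
\sC_3,\sS_m:&m[g=0]&\sC_2,\sH_*:&[e=0;\tilde\pi=0]\\
\sC_3,\sH_*:&[g=0](2+[g'=0])&\sS_m,\sH_*:&m[\tilde\pi=0]\\
\sH_b,\sH_b:&1+[\pi=\tilde\pi;\tau=\tilde\tau]&\sH_b,\sH_c:&1+2[\pi=0]\\
\sH_c,\sH_c:&2+[\tau=\tilde\tau]&\sS_m,\sS_{m'}:&h_1(a,\tilde a).
\end{array}
\end{equation}
For example, take two modules of type $\sH_b$, rescaled so that $b=\tilde b=1$. Then \eqref{E:H} gives $w=v$ and $z=v(e'-\tilde e')+yc$, and leaves $v'$ free. The remaining equations are
\begin{equation}\label{E:Hb}
v(\pi-\tilde\pi)=0,\qquad v(\tau-\tilde\tau)+y(\pi-\tilde\pi)=0.
\end{equation}

The \emph{pattern} of a tuple of matrices over $\FF_q$ is the unordered list, over the irreducible factors of their characteristic polynomials, of the degree of the factor and the Jordan types at that factor. It determines all the values of $h_1$. The number of tuples with a given pattern is a polynomial in $q$, as in \cite{Kac83}.

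\begin{prop}\label{P:poly}
The number of nilpotent tuples of rank $\rr$, with prescribed Jordan types modulo $t$ and prescribed values of $h$, is a polynomial in $q$ if $\alpha=2$ and $\rr\leq3$, or if $\alpha=3$ and $\rr\leq2$.
\end{prop}

\begin{proof}
Let $\alpha=2$. By \eqref{E:split}, we may replace each split module of type $\sH$ by its two summands. By \eqref{E:table}, the values of $h$ then depend on two things only. The first is the pattern of the matrices at the vertices of type $\sS_m$. The second is the set of coincidences among $0$ and the parameters $g,g',g'',e,e',\pi,\tau$. Each possibility has a polynomial count.

Let $\alpha=3$. A nilpotent matrix of rank at most $2$ is either $t\eta$, with $\eta$ an arbitrary matrix over $\OO_2$, or cyclic with polynomial
\[
f=X^2+(w_1t+w_2t^2)X+u_1t+u_2t^2.
\]
When $u_1=0$, put $F=X^2+w_1X+u_2$. By \eqref{E:cyc}, for $\eta$ of rank $r'$,
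\[
h(f,t\eta)=\begin{cases}r'&u_1\neq0,\\2r'+\dim\ker F(\eta\bmod t)&u_1=0,\end{cases}
\]
\[
h(f,\tilde f)=\begin{cases}2&u_1\neq\tilde u_1,\\3+[w_1=\tilde w_1;u_2=\tilde u_2;w_2=\tilde w_2]&u_1=\tilde u_1\neq0,\\4+[F=\tilde F;w_2=\tilde w_2]&u_1=\tilde u_1=0.\end{cases}
\]
Fix the pattern of the tuple formed by the matrices $\eta\bmod t$ and the companion matrices of the $F$. Fix also the coincidences among the remaining coefficients of the $f$. These data determine all the values just displayed.

By \eqref{E:shift}, it remains to count the tuples $(\eta)$ with prescribed values of $h_2$. Their primary parts at an irreducible factor of degree $d$ amount to a nilpotent tuple over $\FF_{q^d}[t]/(t^2)$ with given Jordan types. So this count is polynomial by the case $\alpha=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:range}, part 1]
The cases $\alpha=1$ and $r=1$ are in \cite{Kac83} and \cite{HLRV24,Wys17}. In the other cases, Proposition \ref{P:poly} and \eqref{E:exp} show that $A_{Q,\rr,\alpha}$ is a rational function of $q$. It takes integer values at infinitely many integers, so it is a polynomial.
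\end{proof}

\subsection{A purity criterion}

For the rest of this section, we fix a bound on the total rank $\sum_ir_i$. We work over $\FF_p$, where $p>3$ exceeds this bound.

Let $G$ be either a group $G_\rr$ or a split torus. Let $T=\Gm^n$ be its standard maximal torus, so that $\mathrm H^\bullet(\mathrm BT)=\Ql[\sigma_1,\ldots,\sigma_n]$. Let $Z$ be a locally closed $G$-stable subvariety of a representation whose weights have the form $\sigma_k-\sigma_l$.

For a non-empty proper subset $J\subset\{1,\ldots,n\}$, consider the cocharacter of $T$ with weight $1$ on $J$ and weight $0$ elsewhere. Write $Z^J$ for its fixed locus and $G^J$ for its centralizer. Finally, put
\[
\omega=\sum_{k<l}(\sigma_k-\sigma_l)^2\in\mathrm H^4(\mathrm BG).
\]

\begin{lem}\label{L:crit}
Let $\rho:Z\to B$ be an invariant morphism to an affine space. Suppose that an action of $\Gm$ on $Z$ commutes with $G$ and covers a linear action on $B$ with positive weights. Put $\KK=\KK(Z,G)$, and assume the following.
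\begin{enumerate}
\item The stack $[\rho^{-1}(0)/G]$ is pure.
\item For every $J$, the stack $[Z^J/T]$ is pure.
\item \'Etale locally on $B\setminus\{0\}$, there is an isomorphism $\KK\simeq\KK(Z',G^J)\otimes\LL^d$ compatible with $\omega$, for some $J$, some $d$ and some open subset $Z'\subseteq Z^J$, and this complex is pure.
\end{enumerate}
Then $\KK$ and $[Z/G]$ are pure.
\end{lem}

\begin{proof}
In any cohomology group, define the \emph{impure part} as the sum of the generalized eigenspaces of Frobenius whose weight differs from the degree. It is a direct summand as a module over the cohomology of the classifying stack. Let $I$ be the impure part of $\Hc^\bullet([Z/G])$.

\medskip
\emph{Step 1: a power of $\omega$ kills $I$.} By (P2), we may replace $G$ by $T$. Put $f_J=\prod_{k\in J,\,l\notin J}(\sigma_k-\sigma_l)$. The complement of $Z^J$ has a finite stratification such that, on each stratum, some coordinate of weight $\pm(\sigma_k-\sigma_l)$ is invertible, with $k\in J$ and $l\notin J$. This weight acts by zero on the cohomology of the stratum. So a power of $f_J$ kills $\Hc^\bullet([(Z\setminus Z^J)/T])$.

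By assumption 2, $I$ lies in the image of that group, so the same power of $f_J$ kills $I$. The common zero locus of the $f_J$ is the line $\sigma_1=\cdots=\sigma_n$, on which $\omega$ vanishes. The claim follows from the Nullstellensatz.

\medskip
\emph{Step 2: $\omega$ acts surjectively on $\Hc^\bullet(U,\KK)$, where $U=B\setminus\{0\}$.} We first show that $\omega:\pH^i\KK\to\pH^{i+4}\KK$ is surjective on $U$, ignoring Tate twists. This is a local statement, so we may use assumption 3.

The cocharacter attached to $J$ is central in $G^J$ and acts trivially on $Z'$. Let $G'\subset G^J$ be the kernel of the determinant of the $J$-part modulo $t$. By (P3), $\KK$ is locally $\KK'\otimes\Hc^\bullet(\mathrm B\Gm)$, where $\KK'=\KK(Z',G')\otimes\LL^d$. If $\sigma$ generates $\mathrm H^2(\mathrm B\Gm)$, then
\[
\omega=|J|(n-|J|)\sigma^2+\omega_1\sigma+\omega_2,\qquad\omega_1,\omega_2\in\mathrm H^{>0}(\mathrm BG').
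\]
Filter $\pH^i\KK$ by the perverse degree in $\KK'$. This filtration is finite, because $\KK'$ is bounded above. On the associated graded object, $\omega$ acts as a non-zero multiple of $\sigma^2$, which is surjective. This proves the local statement.

Now $\KK|_U$ is pure, by assumption 3. By (P4), applied to its truncations, the perverse spectral sequence for $\Hc^\bullet(U,\KK)$ degenerates, and the surjections above split over $\overline\FF_p$. So $\omega$ is surjective on the graded pieces of the perverse filtration of $\Hc^\bullet(U,\KK)$. This filtration is finite in each degree, and the claim follows.

\medskip
\emph{Step 3.} By assumption 1, $I$ is a quotient of the impure part of $\Hc^\bullet(U,\KK)$. By Step 2, $\omega$ is surjective on $I$. By Step 1, $I=0$. Thus $[Z/G]$ is pure.

Let $i$ and $j$ be the inclusions of $\{0\}$ and $U$ in $B$. The complex $\KK$ is equivariant for a contracting action, so $i^!\KK\simeq R\Gamma_{\mathrm c}(B,\KK)$ \cite{Bra03}. This is pure, as we have just shown. The triangle $i_*i^!\KK\to\KK\to j_*j^*\KK$ now shows that $\KK$ has weights $\geq0$. It also has weights $\leq0$, so it is pure.
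\end{proof}

\subsection{Purity in depth two}

Let $Z_\rr$ be the variety of pairs consisting of a representation of $Q$ on the modules $\OO_\alpha^{r_i}$ and an endomorphism $\xi=(\xi_i)$ of it. Let $B_\rr$ be the affine space of tuples of monic polynomials of degrees $r_i$. Let $\rho:Z_\rr\to B_\rr$ record the characteristic polynomials of the $\xi_i\bmod t$, and put $\KK_\rr=\KK(Z_\rr,G_\rr)$.

\begin{prop}\label{P:pure}
If $\alpha=1$, or if $\alpha=2$ and $\rr\leq3$, then $\KK_\rr$ and $[Z_\rr/G_\rr]$ are pure.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to nilpotent endomorphisms.} We argue by induction on $\rr$. Choose $i$ with $r_i\neq0$. Translating $\xi$ by scalars identifies $Z_\rr\to B_\rr$ with the product of $\mathbb A^1$ and the slice $\Tr\xi_i\equiv0\bmod t$. We apply Lemma \ref{L:crit} to this slice, with $\Gm$ scaling $\xi$.

We have $Z_\rr^J=Z_{\rr'}\times Z_{\rr''}$ with $\rr'+\rr''=\rr$, so assumption 2 holds by induction. At a non-zero point of the base of the slice, there are at least two distinct eigenvalues. Such a point is in the image of the product map $B_{\rr'}\times B_{\rr''}\to B_\rr$, restricted to the locus where the two tuples have no common root, for some non-zero $\rr',\rr''$. This map is \'etale. By primary decomposition, the pullback of $[Z_\rr/G_\rr]$ along it is the restriction of $[Z_{\rr'}/G_{\rr'}]\times[Z_{\rr''}/G_{\rr''}]$. So assumption 3 also holds by induction.

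It remains to show that the locus where $\xi$ is nilpotent is pure. We stratify it by the Jordan types $\mu_i$ of the $\xi_i\bmod t$. If $\alpha=1$, each stratum is a vector bundle over the classifying stack of $\prod_i\Aut V_{\mu_i}$, and is therefore pure. This completes the case $\alpha=1$.

Now let $\alpha=2$, and fix the Jordan types. Let $W$ be the variety of tuples consisting of a class $P_i$ at each vertex and a solution $\Phi$ of \eqref{E:lift} for each arrow. By Section \ref{S:two}, the locus where $\xi\bmod t$ has a fixed value of these types is an affine bundle over $W$, equivariantly for $\prod_i\Aut V_{\mu_i}$. By (P1) and (P2), it suffices to prove that $[W/T]$ is pure. From now on, $T$ denotes the torus with one factor $\Gm$ for each Jordan block.

\medskip
\emph{Step 2: a chain of subvarieties.} Define $W_1\supseteq W_2\supseteq W_3\supseteq W_4$ as follows.
\begin{itemize}
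\item $W_1=W$.
\item In $W_2$, all the parameters $g$ vanish.
\item In $W_3$, all the parameters $g'$ and $e$ vanish as well, and each vertex of type $\sH$ has a chosen subtype $\sH_b$ or $\sH_c$.
\item In $W_4$, all the parameters $\pi$ vanish as well.
\end{itemize}
Let $\rho_1$ be the map on $W_1$ which records the $g$. Let $\rho_2$, on $W_2$, record the $g'$ and the $e$. Let $\rho_3$, on $W_3$, record $\pi$ at the vertices of type $\sH_b$. We say that $g$ and $g'$ belong to the Jordan block of size $3$ at their vertex, $e$ to the block of size $2$, and $\pi$ to both blocks.

The zero fibres of $\rho_1$ and $\rho_3$ are $W_2$ and $W_4$. The zero fibre of $\rho_2$ is stratified by varieties $W_3$, provided we also allow other quivers: a vertex with $b=c=0$ is replaced by two vertices, of types $\sC_2$ and $\sS_1$, with the induced arrows. We prove that $[W_k/T]$ is pure, for all quivers, by descending induction on $k$.

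\medskip
\emph{Step 3: the case $k=4$.} Group the vertices into five classes: $\sC_3$, $\sC_2$, $\sH_b$, $\sH_c$, and all the $\sS_m$ together. By \eqref{E:table}, $\kappa$ is constant on $W_4$ for any two vertices of different classes. The arrows between different classes thus contribute a vector bundle, and we may assume that there is only one class.

For the class $\sS_m$, we obtain a variety $Z_\rr$ in depth $1$. For $\sH_b$ and $\sH_c$, use one factor of $T$ at each vertex to make $b=1$ or $c=1$, and eliminate variables as in \eqref{E:Hb}. In each of the first four classes, a single equation $v(\vartheta-\tilde\vartheta)=0$ then remains for each arrow, where $\vartheta$ is $g''$, $e'$ or $\tau$. All other variables are free. So we obtain a vector bundle over a stack $[Z_\rr/G_\rr]$ in depth $1$, with $\rr\leq1$. All these stacks are pure by the case $\alpha=1$.

\medskip
\emph{Step 4: the cases $k=3,2,1$.} We show that $[W_k/T]$ and the complex $\KK(W_k,T)$ defined by $\rho_k$ are pure, by induction on the number of Jordan blocks. We apply Lemma \ref{L:crit}, with $\Gm$ scaling all the $P_i$.

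Suppose first that every block carries a coordinate of $\rho_k$. Then there is a $T$-equivariant action of $\mathbb G_{\mathrm a}$ on $W_k$ which adds the same scalar $s$ to all coordinates of $\rho_k$. For $k=1,2$, this is clear from \eqref{E:H} and \eqref{E:C3}. For $k=3$, all vertices have type $\sH_b$, and the action is $c\mapsto c+s/b$, $z\mapsto z+sy/(b\tilde b)$, which preserves \eqref{E:H}. In this situation $W_k$ is the product of $\mathbb A^1$ and the slice where one chosen coordinate of $\rho_k$ vanishes, and we apply the lemma to that slice. Otherwise we apply it to $W_k$ itself.

Assumption 1 holds by the case $k+1$. Each $W_k^J$ is either empty or a product of two varieties $W_k$ with fewer blocks. This gives assumption 2, and the purity required in assumption 3.

Consider a non-zero point of the base, and choose a non-zero value taken by its coordinates. Let $J$ be the set of blocks whose coordinate takes this value. It is a proper subset, because either some block carries no coordinate or we are on the slice. Let $U$ be the open set where the coordinates of the blocks in $J$ are non-zero and differ from all the other coordinates.

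If $k=2$, use \eqref{E:split} over $U$ to split the vertices of type $\sH$ whose block of size $2$ lies in $J$. For every $k$, the classes $P_i$ are now block-diagonal with respect to $J$ and its complement. By \eqref{E:table}, the value of $\kappa$ between a summand in $J$ and a summand outside $J$ is constant over $U$:
\begin{itemize}
\item for $k=1$, it is $0$;
\item for $k=2$, it is $0$ if neither summand has type $\sC_3$, and otherwise it is the number of Jordan blocks of the other summand;
\item for $k=3$, it is $3,1,0,1,1$ when the summand outside $J$ has type $\sC_3,\sC_2,\sS_m,\sH_b,\sH_c$ respectively.
\end{itemize}
Hence, over $U$, the variety $W_k$ is an iterated $T$-equivariant affine bundle over $W_k^J$. By (P1), assumption 3 holds. This completes the proof.
\end{proof}

\subsection{Positivity}

\begin{proof}[Proof of Theorem \ref{T:pos}]
Write $A_\rr=A_{Q,\rr,2}$. By Theorem \ref{T:range}, $A_\rr=\sum_ia_iq^i$ with $a_i\in\QQ$. By induction, we may assume that $A_{\rr'}\in\ZZ_{\geq0}[q]$ for all $0<\rr'<\rr$.

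Let $\Delta_\rr\simeq\mathbb A^1\subseteq B_\rr$ be the line of tuples $((X-\lambda)^{r_i})_i$. For $0<\rr'<\rr$, let $\mathcal B_{\rr'}$ be the constant complex on $\Delta_{\rr'}$ with fibre $A_{\rr'}(\LL)\otimes\Hc^\bullet(\mathrm B\Gm)$. It lies in even degrees and has trace $A_{\rr'}(q)/(q-1)$. Let $m$ denote multiplication of tuples of polynomials, and put
\[
\mathcal S=\bigoplus_{s\geq2}\Big(\bigoplus_{\rr_1+\cdots+\rr_s=\rr}m_*(\mathcal B_{\rr_1}\boxtimes\cdots\boxtimes\mathcal B_{\rr_s})\Big)^{\mathfrak S_s},
\]
where all $\rr_j$ are non-zero. The maps $m:\Delta_{\rr_1}\times\cdots\times\Delta_{\rr_s}\to B_\rr$ are finite, with smooth source of dimension $s\geq2$. So $\mathcal S$ is pure, and none of its simple perverse constituents is supported on $\Delta_\rr$.

Let $\beta\in B_\rr(\FF_q)$, and let $\rr(f)$ be the vector of multiplicities in $\beta$ of an irreducible polynomial $f$. By primary decomposition, the trace of $\KK_\rr$ at $\beta$ is
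\[
\prod_f\vol^{\mathrm{nil}}_{Q,\rr(f),2}(q^{\deg f}).
\]
The stalk of $\mathcal S$ at $\beta$ is a tensor product, over the roots of $\beta$, of graded pieces of the symmetric algebra on the fibres of the $\mathcal B_{\rr'}$. By \eqref{E:exp}, its trace is the same product, except that the term $A_\rr(q)/(q-1)$ corresponding to $s=1$ is missing when $\beta\in\Delta_\rr$. Therefore
\begin{equation}\label{E:class}
[\KK_\rr]=[\mathcal S]+\frac{A_\rr(\LL)}{\LL-1}\,[\Ql{}_{,\Delta_\rr}]
\end{equation}
in the Grothendieck group of $B_\rr$ with rational coefficients, completed with respect to weights. Indeed, after multiplication by a suitable product of factors $\LL^j-1$, all three terms are classes of bounded complexes, and these are determined by their trace functions.

The scalars $\Gm\subset G_\rr$ act trivially on $Z_\rr$. By (P3), $\KK_\rr\simeq\KK'\otimes\Hc^\bullet(\mathrm B\Gm)$, where $\KK'$ is defined using the kernel of the determinant modulo $t$. Proposition \ref{P:pure} implies that $\KK'$ is pure, and \eqref{E:class} gives
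\[
[\KK']=(\LL-1)[\mathcal S]+A_\rr(\LL)\,[\Ql{}_{,\Delta_\rr}].
\]
The simple perverse sheaf $\Ql{}_{,\Delta_\rr}(-i)[1]$ has weight $2i+1$. It does not occur in the first term on the right. By purity, it occurs in $\KK'$ only in perverse degree $2i+1$. Comparing coefficients, we find that $a_i$ is its multiplicity in $\pH^{2i+1}\KK'$. Hence $a_i\in\ZZ_{\geq0}$.
\end{proof}

\section{Beyond the polynomial range}\label{S:beyond}

In rank $2$, the conditions that $h$ can impose are linear in the eigenvalues. This is why they detect the characteristic but not, for instance, an elliptic curve.

\begin{proof}[Proof of Theorem \ref{T:two}]
Let $q$ be odd. Write a matrix of rank $2$ as $\xi=a+t^j\eta$, where $a=\frac12\Tr\xi$ and $j=j(\xi)$. If $j<\alpha$, then $\eta$ is traceless and non-zero modulo $t$. The conjugacy class of $\xi$ is determined by $a$, $j$ and $\delta=-\det\eta\in\OO_{\alpha-j}$. Its size is $q^{2(\alpha-j-1)}$ times $q^2+q$, $q^2-q$ or $q^2-1$, according as $\delta\bmod t$ is a non-zero square, a non-square or zero.

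Fix a square root $\varepsilon\in\FF_{q^2}$ of a non-square of $\FF_q$. If $\delta\neq0$, then $\delta=\beta^2$, where
\[
\beta=\varepsilon^et^{n/2}y,\qquad e\in\{0,1\},\quad n=\ord\delta,\quad y\in\OO_{\alpha-j-n}^\times,
\]
and $y$ is unique up to sign. If $\delta=0$ or $j=\alpha$, put $\beta=0$. Lift $a$ and $y$ to polynomials of least degree, and represent the class over $\FF_q[[t]]$ by $a+t^j\eta$, with $\eta=\left(\begin{smallmatrix}0&\beta^2\\1&0\end{smallmatrix}\right)$. Its eigenvalues are $a\pm t^j\beta$.

Take two such matrices $\xi,\xi'$ with $j\leq j'$. If $\ord(a-a')<j$, the four elementary divisors of $x\mapsto\xi'x-x\xi$ all have exponent $\ord(a-a')$. Otherwise, put $\zeta=t^{-j}(\xi'-a)$. The exponents are then $j,j,j+d_1,j+d_2$, where $d_1\leq d_2$ are the exponents of
\[
\zeta^2-\beta^2=u+w\eta',\qquad w=2(a'-a)t^{j'-2j},
\]
for a scalar $u$. We have $d_1=\min(\ord u,\ord w)=\min(\ord w,\ord(u+w\beta'))$, and $d_1+d_2$ is the order of $(u+w\beta')(u-w\beta')$. Moreover,
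\[
t^{2j}(u\pm w\beta')=(a'\pm t^{j'}\beta'-a-t^j\beta)(a'\pm t^{j'}\beta'-a+t^j\beta).
\]
So $h(\xi,\xi')$ depends only on $j$, $j'$, the order of $a-a'$, and the orders of the differences of eigenvalues. The same holds when one matrix is a scalar $\lambda$ of rank $1$, since the exponents of $\xi-\lambda$ are $\min(j,\ord(a-\lambda))$ and its complement in $\ord\det(\xi-\lambda)$.

Fix the discrete data $(j,n,e)$ at each vertex, and expand the above differences in the basis $\varepsilon^et^{k/2}$. Prescribing their orders is then a Boolean combination of linear equations, with integer coefficients independent of $q$, in the coefficients of the various $a$, $y$ and $\lambda$. By inclusion--exclusion, the number of solutions is a signed sum of powers of $q$. The exponents in this sum depend only on the ranks modulo $p$ of finitely many integer matrices.

Hence $\vol^{\mathrm{all}}_{Q,\rr,\alpha}$ is a rational function on the powers of $p$, and is the same one for all large $p$. By \eqref{E:exp}, this also holds for $A_{Q,\rr,\alpha}$. Being integer-valued, it is a polynomial.
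\end{proof}

Three questions remain open.

First, do the polynomials $A_{Q,\rr,3}$ with $\rr\leq2$ have non-negative coefficients? One can ask the same about the polynomials of Theorem \ref{T:two}. Our proof of Proposition \ref{P:pure} does not extend to this case. A cyclic vertex interacts with its neighbours at both roots of the polynomial $F$ of Proposition \ref{P:poly}, and the local splitting needed for Lemma \ref{L:crit} is lost.

Second, what is the least $r$ for which $\RR(r,2)$ contains the counting functions of all schemes? Our results place it between $4$ and $9$.

Third, our counterexamples use many vertices. They leave open the case of quivers with one vertex, and in particular whether the number of similarity classes in $\gl_n(\OO_\alpha)$ is always a polynomial in $q$. See \cite{PSS15,MSV26} for depth $2$ and $n\leq5$.

\end{document}
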